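\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\forced}{\vartriangleleft}

\title{The Cost of Deleted Lines in Collaborative Editing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  An editor which lets several people modify a text without waiting for each
  other has to remember something about deleted lines, in order to merge the
  modifications which arrive later. Attiya et al.\ showed in 2016 that, after
  $k$ operations including $D$ deletions, the ratio between the size of the
  state and that of the text can be kept in $O(D\log k)$, and that it is
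  $\Omega(D)$ for so-called push-based protocols. They left open the problems
  of closing this gap and of relaxing the restriction on protocols. We address
  both, and express correctness by a colimit in the free cocompletion of Mimram
  and Di Giusto. We begin by taking as states the objects of a cocompletion
  with few objects of each size, which closes the gap: the optimal ratio is
  $\Theta(D)$ for a fixed number $n\geq3$ of replicas, and $\Theta(D\log n)$
  when replicas are numerous. We then show that the restriction cannot be
  dropped: for protocols which may wait for all replicas, the optimal ratio is
  $\Theta(\log D)$. Finally, we prove that this gain is incompatible with
  tolerance to network partitions, which forces a ratio of
  $\Omega((D/\log D)^{1/3})$ for every protocol.
\end{abstract}

\section{Introduction}

In a collaborative editor, each participant works on a private copy of a file,
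called a \emph{replica}. Insertions and deletions of lines take effect there at
once, and a \emph{protocol} is in charge of bringing them to the other
replicas. The displayed text does not contain enough information for this task.
For instance, suppose that two users share the file $ab$. The second one
inserts a line $y$ in the middle. Meanwhile, the first one inserts a line
$\ast$ at one of the two ends, and deletes $a$ and $b$:
\[
  \ast ab\longleftarrow ab\longrightarrow ayb
  \qquad\qquad\text{or}\qquad\qquad
  ab{\ast}\longleftarrow ab\longrightarrow ayb
\]
The first user is left with the file $\ast$ in both cases, and yet the merged
file should be $\ast y$ on the left and $y\ast$ on the right. Protocols
therefore keep \emph{metadata}, typically a \emph{tombstone} for each deleted
line, and one would like to know how much of it is needed.

This question was made precise by Attiya, Burckhardt, Gotsman, Morrison, Yang
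and Zawirski~\cite{attiya}. The \emph{overhead} of a state is its size divided
by the size of the displayed file. They proved that the RGA protocol~\cite{rga}
has overhead $O(D\log k)$ on executions with $k$ operations and $D$ deletions.
They also proved a lower bound of $\Omega(D)$ for \emph{push-based} protocols,
which send each modification immediately and apply it on reception. Closing the
gap and relaxing this restriction were both left open.

In the theory of patches of Mimram and Di
Giusto~\cite{patches}, files are merged by a colimit, taken in a
category obtained by freely adding the missing colimits. Two of our
constructions can be phrased in this language. The colimit of all the files displayed during an execution describes
what a protocol is obliged to remember, and some of our lower bounds encode
information in it. Conversely, a cocompletion with few objects describes a
protocol with small states, whose merges are pushouts. The proofs are
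elementary. Writing $n$ for the number of replicas, which is fixed except in
the second row, the optimal overheads are as follows.
\begin{center}
  \begin{tabular}{lll}
    \hline
    protocols & overhead & \\
    \hline
    push-based, $n\geq3$ & $\Theta(D)$ & Theorem~\ref{thm:gap}\\
    push-based, $n\geq 2D\log n$ & $\Theta(D\log n)$ & Theorem~\ref{thm:many}\\
    progressing when all replicas communicate & $\Theta(\log D)$
      & Theorem~\ref{thm:global}\\
    progressing when two communicate, $n\geq3$ & $\Omega((D/\log D)^{1/3})$
      & Theorem~\ref{thm:pairwise}\\
    \hline
  \end{tabular}
\end{center}
The first row closes the gap. The third shows that the lower bound
of~\cite{attiya} is false for general protocols, and the fourth recovers a
polynomial bound from a natural requirement of fault tolerance. We do not know
whether this last bound is tight.

\medskip\noindent\emph{Related work.}
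Metadata overhead was introduced by Burckhardt et al.~\cite{burckhardt}. Recent
algorithms~\cite{fugue,egwalker,charids} are proved correct with respect to the
specification of~\cite{attiya}, whose bounds have, to our knowledge, not been
improved. The trees of Section~\ref{sec:cocompl} are essentially those of
Treedoc~\cite{treedoc}, which already distinguishes siblings by the names of
replicas, and of Fugue~\cite{fugue}. Merging by joins is the principle of
state-based replicated data types~\cite{crdt}. Our contribution in that section
is the analysis of the space, together with a way to keep messages short. The
protocol of Section~\ref{sec:global} uses the order of RGA and the treatment of
deletions of Bieniusa et al.~\cite{orset}. The idea of periodically shortening
positions appears in~\cite{treedoc,renaming}. Our lower bounds reuse the nested
insertions of~\cite{attiya}, as well as the technique of interrogating a state
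with a concurrent insertion. The decoding in Section~\ref{sec:partitions} is in
the style of augmented indexing~\cite{mnsw}.

\medskip\noindent\emph{Plan of the paper.}
Section~\ref{sec:model} recalls the model and expresses correctness in terms of
a colimit. In Section~\ref{sec:cocompl}, we construct an optimal push-based
protocol, whose dependence on the number of replicas is studied in
Section~\ref{sec:many}. We turn to general protocols in
Section~\ref{sec:global}, and to those which tolerate partitions in
Section~\ref{sec:partitions}. Remaining questions are listed in
Section~\ref{sec:concl}.

\section{Replicated files and their histories}
\label{sec:model}

A \emph{line} is a non-empty string of bits and a \emph{file} $w$ is a finite
sequence of distinct lines. We write $|w|$ for the total length of its lines,
and fix a line $\ast$ of length $1$. Logarithms are in base $2$.

A \emph{protocol} consists of $n\geq2$ deterministic machines, the
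\emph{replicas}, numbered from $1$ to $n$. Their states are strings of bits.
Each state \emph{displays} a file, which is initially empty. An
\emph{execution} is a finite or infinite sequence of events of three kinds.
\begin{itemize}
\item An \emph{update} inserts a line at a given position of the displayed
  file, or deletes one of its lines. It is always enabled. No line is inserted
  twice in an execution.
\item A \emph{send} broadcasts a message, which is determined by the state, as
  is the next state. The protocol specifies when it is enabled.
\item A \emph{reception} of a message previously sent by another replica is
  always enabled.
\end{itemize}
Unless stated otherwise, the link from a replica to another may delay or lose
messages, but does not duplicate or reorder them. The relation \emph{happens
before} is the partial order generated by the order of events at each replica
and by the pairs formed of a send and a matching reception. The network
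provides \emph{causal broadcast} if a replica receives a message only after
having sent or received all those whose send happened before.

\begin{definition}
  \label{def:spec}
  We require that, in every execution, one can assign to each replica at each
  moment a set of updates that it has \emph{seen}, as follows. This set grows
  with time, contains the updates made by the replica, and contains only
  updates which happened before. Along with an update, it contains those seen
  by its author when making it. The displayed lines are exactly those whose
  insertion has been seen and no deletion of which has been seen. The protocol
  then satisfies
  \begin{enumerate}
  \item the \emph{weak specification} if any two files displayed in an
    execution order their common lines in the same way,
  \item the \emph{strong specification} if all the files displayed in an
    execution are increasing for a single total order on lines.
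  \end{enumerate}
  It is \emph{push-based} if a send is enabled after each update and replicas
  see all the updates which happened before.
\end{definition}

\begin{definition}
  The \emph{overhead} $H(D)$ of a protocol is the supremum of
  $|\sigma|/\max(1,|w|)$, where $\sigma$ is a state reached in an execution
  with at most $D$ deletions and $w$ is the file that it displays.
\end{definition}

In~\cite{attiya}, files are returned by updates and by explicit read
operations, and a message waiting to be sent lies in a buffer which is not
counted. Our results on push-based protocols hold with these conventions too.
The only result that we use without proof is the following one.

\begin{theorem}[\cite{attiya}]
  \label{thm:attiya}
  For $n\geq3$, every push-based protocol satisfying the weak specification
  has $H(D)=\Omega(D)$, even if the network provides causal broadcast.
\end{theorem}

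Consider now the category of files whose morphisms are insertions of lines. Its
free conservative finite cocompletion is described in~\cite{patches}: the
objects are finite labeled sets with a transitive relation, and colimits are
computed by gluing the sets and closing the relation under transitivity. A
finite execution gives a diagram, made of all the displayed files together with
the inclusions of their individual lines. We call its colimit the
\emph{history} of the execution. Concretely, it is the set of inserted lines,
equipped with the transitive closure $\forced$ of the relation ``$u$ occurs
before $v$ in some displayed file''. Objects of the cocompletion may contain
cycles, and these are precisely what the specification forbids.

\begin{proposition}
  \label{prop:history}
  A protocol satisfies condition 2 of Definition~\ref{def:spec} if and only if
  the history of each finite execution is irreflexive. In this case, once
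  $u\forced v$ holds, no replica can display $v$ before $u$.
\end{proposition}
\begin{proof}
  A total order as in the definition contains $\forced$. Conversely, a cycle in
  an execution already occurs in a finite prefix, and an irreflexive transitive
  relation extends to a total order.
\end{proof}

\begin{example}
  In the first execution of the introduction we have $\ast\forced a\forced y$,
  and in the second one $y\forced b\forced\ast$.
\end{example}

\section{A cocompletion of insertions and deletions}
\label{sec:cocompl}

In order to compute a pushout, one needs the span and not only its two ends:
one has to know which lines are common to the two files. RGA records this by
giving each line a timestamp, hence the factor $\log k$. No such names are
needed in a category with at most one morphism between two objects. We are thus
led to cocomplete a poset.

An \emph{address} is a word over the integers $\pm1,\ldots,\pm n$ which is
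empty or begins with a positive letter. We write $u\prec v$ when $u0$ is
lexicographically smaller than $v0$. This is a total order, whose least element
is the empty word~$\varepsilon$. The poset $E$ of \emph{edits} has two elements
$\mathrm{ins}(u)$ and $\mathrm{del}(u)$ for each non-empty address $u$. Its
order is generated by $\mathrm{ins}(u)\leq\mathrm{del}(u)$, and by
$\mathrm{ins}(u)\leq\mathrm{ins}(v)$ when $u$ is a prefix of $v$.

Among posets, the free finite cocompletion of $E$ consists of its finite
downward closed subsets, and pushouts are unions. Such a subset amounts to a
finite \emph{tree} $T$, that is, a set of addresses containing $\varepsilon$
and closed under prefixes, in which some non-empty addresses are marked as
\emph{dead}. The other non-empty addresses are \emph{live}. A \emph{state} is
such an object together with a line for each live address, and it displays
these lines in the order $\prec$.

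\begin{lemma}
  \label{lem:insert}
  Given a tree $T$, an address $u\in T$ and a replica $r$, one can compute an
  address $u'\notin T$, ending with $r$ or $-r$, such that $T\cup\{u'\}$ is a
  tree in which $u'$ is the successor of $u$ for $\prec$.
\end{lemma}
\begin{proof}
  For $i>0$, every address $v$ with $u\prec v\preceq ui$ begins with $u$
  followed by a positive letter. If $T$ contains no $ui$ with $i>0$, we can
  therefore take $u'=ur$. Otherwise, the successor $v$ of $u$ in $T$ begins
  with $u$ followed by a positive letter. The address $u'=v(-r)$ then satisfies
  $u\prec u'\prec v$, and in particular it is not in $T$.
\end{proof}

The \emph{tree protocol} is defined as follows. In order to insert a line after
the one with address $u$, a replica gives it the address $u'$ of the lemma,
taking $u=\varepsilon$ for an insertion at the beginning. In order to delete a
line, it marks its address as dead and forgets its contents. A message is a
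copy of the state and can be sent at any time. On reception, a replica takes
the union of the trees and of the sets of dead addresses, each remaining live
address keeping its line.

\begin{example}
  If replica $1$ types the file $ab$, the two lines get the addresses $(1)$ and
  $(1,1)$. Suppose that replicas $1$ and $2$ then concurrently insert $c$ and
  $d$ in the middle. These get the addresses $(1,1,-1)$ and $(1,1,-2)$, and the
  pushout displays $adcb$.
\end{example}

\begin{proposition}
  \label{prop:tree}
  The tree protocol is push-based and satisfies the strong specification, even
  if messages are lost, duplicated or reordered. After at most $D$ deletions, a
  state displaying a file $w$ with $m$ lines can be stored in
  \[
    O(|w|+1)+(m+D)(\log n+O(1))
  \]
  bits, where the constants are absolute.
\end{proposition}
\begin{proof}
  An address ending with $\pm r$ can only be created by $r$, and only once
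  since the tree of $r$ never shrinks. An address thus corresponds to a single
  line throughout an execution, so that merging is well defined. By induction
  on the execution, the object held by a replica is the set of edits performed
  by the updates which happened before. We take these as the seen updates. The
  displayed lines are then the required ones, insertions occur at the requested
  position by Lemma~\ref{lem:insert}, and all displayed files are increasing
  for $\prec$.

  The tree has at most $m+D$ non-empty addresses. We encode its shape by
  balanced parentheses~\cite{jacobson}, with two bits per node, and give for
  each node its last letter and its mark. We then list the lines of $w$ in a
  self-delimiting code.
\end{proof}

Sending whole states is costly, and one could suspect that the factor $\log k$
is the price of the short messages of RGA. The following variant, constructed
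in Appendix~\ref{app:short}, shows that it is not.

\begin{proposition}
  \label{prop:short}
  Fix $n$ and suppose that the network provides causal broadcast. The tree
  protocol can be implemented so that, in executions with $k$ updates, each
  update is transmitted with $O(\log(k+1))$ bits besides the inserted line, and
  states have $O(|w|+D+1)$ bits besides the send buffer.
\end{proposition}

Since $m\leq|w|$, Proposition~\ref{prop:tree} gives $H(D)=O((D+1)\log n)$.
Together with Theorem~\ref{thm:attiya}, this closes the gap.

\begin{theorem}
  \label{thm:gap}
  For every fixed $n\geq3$, the optimal overhead of a push-based protocol is
  $\Theta(D)$, for the weak as well as for the strong specification.
\end{theorem}

\section{Handling many replicas}
\label{sec:many}

When each editing session counts as a new replica, $n$ can no longer be
considered as a constant. We show that the factor $\log n$ is then necessary.

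\begin{theorem}
  \label{thm:many}
  Suppose that $n\geq12$, $D\geq2$ and $n\geq2D\log n$. Every push-based
  protocol satisfying the weak specification has
  $H(D)\geq\lfloor D/2\rfloor\lfloor\log(n/6)\rfloor$, even if the network
  provides causal broadcast. The optimal overhead in this range is thus
  $\Theta(D\log n)$.
\end{theorem}
\begin{proof}
  We write $R=\lfloor D/2\rfloor$ and $h=\lfloor\log(n/6)\rfloor$. We set aside
  two replicas $o$ and $o'$. The other ones are called \emph{writers}, and each
  writer $u$ owns a line $x_u\neq\ast$. All writers are initially
  \emph{available}. A writer \emph{acts} in round $t$ by receiving in a fixed
  order the messages of the previous rounds, inserting $x_u$ in the middle of
  its file, and sending a message $\mu_u$. We construct executions with $R$
  rounds, in each of which exactly two writers act.

  Suppose that the first $t-1$ rounds are chosen. Consider the auxiliary
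  execution in which all available writers act in round $t$, after which $o$
  receives all the messages, round by round. The file displayed by $o$ orders
  the available writers. We split the first $3\cdot2^h-1$ of them into $2^h$
  pairs of consecutive writers, separated by single writers. We see the pairs
  as the leaves, and the separators as the inner nodes, of a complete binary
  tree of height $h$ read in infix order. Round $t$ consists in choosing a leaf
  and letting its two writers act. They become unavailable, as do the $h$
  separators above this leaf. The construction can be carried out because the
  number of available writers is always at least
  \[
    n-2-R(h+2)\geq n-2-n/4\geq n/2\geq3\cdot2^h.
  \]

  After round $R$, the replica $o$ receives the $2R$ messages, inserts $\ast$
  in the middle and sends a message. It then deletes the $2R$ other lines, and
  empties its send buffer if it has one. By the weak specification and
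  induction on $t$, the two lines of round $t$ lie between the two lines of
  round $t-1$ in any displayed file containing the four of them. The line
  $\ast$ was therefore inserted between the two lines of each round.

  We claim that the $2^{hR}$ final states of $o$ are distinct. Consider two
  executions which first differ in round $t$, where they use the pairs
  $\{r,r'\}$ and $\{s,s'\}$, the first being on the left. The lowest common
  ancestor $u$ of these leaves lies between them and acts in neither execution.
  We extend both executions by letting $u$ act as in round $t$, which produces
  the same message $\mu_u$.

  In the first execution, let $o'$ receive the messages of the first $t-1$
  rounds, followed by $\mu_r$, $\mu_{r'}$ and $\mu_u$. These receptions could
  also be appended to the auxiliary execution, so $o'$ displays $x_r$ and
  $x_{r'}$ before $x_u$. Let $o'$ now receive the messages of the later rounds
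  and the one following the insertion of $\ast$. It has seen no deletion, and
  displays $\ast$ between $x_r$ and $x_{r'}$, hence before $x_u$. If $o$
  receives $\mu_u$, it must therefore display $\ast x_u$. By symmetry, it must
  display $x_u\ast$ in the second execution, which proves the claim. One of
  these states has at least $hR$ bits, and it displays the file $\ast$.
\end{proof}

These executions have $k=O(D)$ updates. Taking $n=D^2$, we see that the factor
$\log k$ of RGA cannot be removed uniformly in the number of replicas.

\section{Towards protocols without tombstones}
\label{sec:global}

From now on, $n$ is fixed, protocols satisfy the strong specification, and they
need not be push-based. Since lost messages have to be repeated, we suppose
that sending is always enabled. We also have to exclude protocols which never
merge anything. In an infinite execution, the link from $r$ to $s$ is
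\emph{good} if $r$ sends infinitely many messages and $s$ receives all but
finitely many of them.

\begin{definition}
  Consider the property that every update seen by $r$ is eventually seen by
  $s$. A protocol has \emph{one-way progress} if this holds whenever the link
  from $r$ to $s$ is good, \emph{pairwise progress} if it holds whenever both
  links between $r$ and $s$ are good, and \emph{global progress} if it holds
  whenever all links are good.
\end{definition}

Each of these guarantees implies the next one, and the tree protocol has the
first. In this section we study the last.

\begin{proposition}
  \label{prop:log}
  A protocol with global progress has $H(2q)\geq\lfloor\log(q+1)\rfloor$.
\end{proposition}
\begin{proof}
  Replica $1$ types a file $x_1x_1'\ldots x_qx_q'$ and all replicas exchange
  messages until replica $2$ displays it. The messages in transit are then
  lost. Replica $2$ inserts a line $y_i$ between $x_i$ and $x_i'$ for each $i$.
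  Replica $1$ inserts $\ast$ after the first $g$ pairs, where $0\leq g\leq q$,
  and deletes its other lines. Only the state of replica $1$ depends on $g$. If
  communication resumes without loss, on a fixed fair schedule, replica $2$
  eventually displays $\ast$ and all the $y_i$. We have $y_i\forced\ast$ for
  $i\leq g$ and $\ast\forced y_i$ for $i>g$, so this file determines $g$ by
  Proposition~\ref{prop:history}. Replica $1$ thus has $q+1$ distinct states
  displaying $\ast$.
\end{proof}

We now construct a matching protocol. Instead of storing the history, a replica
only stores how each displayed line is located with respect to a bounded number
of recent files.

\medskip\noindent\emph{Steps and phases.}
We write $p_j$ for the replica whose number is congruent to $j$ modulo $n$. The
protocol runs in \emph{steps} $j=1,2,\ldots$ Each step consists of
\emph{transfer} phases, repeated until one succeeds, followed by a
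\emph{renaming} phase. Every message is a copy of the state of its sender.
\begin{itemize}
\item In a transfer phase, $p_j$ waits for a message of this phase from
  $p_{j+1}$. Its next message is marked as the \emph{snapshot}, and it is then
  \emph{done}. The replica $p_{j+1}$ is done when it receives either the
  snapshot, which is a \emph{success}, or a later message of $p_j$, in which
  case the snapshot is lost. It reports the outcome in its messages. The other
  replicas are done from the start.
\item In a renaming phase, a replica is done when it has received a message of
  this phase from every other replica.
\end{itemize}
A replica enters the next phase when it is done and has received, from every
other replica, a message showing that this one is done or is already in the
next phase. Messages from other phases are otherwise ignored.

A replica in phase $f$ only receives messages of phases $f-1$, $f$ and $f+1$,
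because links preserve the order and nobody enters phase $f+2$ before it is
done with phase $f+1$. It is thus enough to count phases modulo $3$ and steps
modulo $n$, and this mechanism uses $O(1)$ bits. Moreover, nobody leaves a
phase before everybody is done with it. If all links are good, each awaited
message is therefore eventually received and every phase ends. In this case,
all but finitely many transfers succeed.

\medskip\noindent\emph{Displayed lines.}
On receiving a snapshot, a replica sees all the updates that its sender had
seen. Other messages leave the seen updates unchanged. Since snapshots travel
around the ring of replicas, this ensures global progress. As in~\cite{orset},
each line carries its author and its rank among the insertions of this author,
and a replica stores the number of insertions that it has seen from each
author. When merging a snapshot, a line is kept if it is displayed on both
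sides, or if it is displayed on one side and its insertion has not been seen on
the other. This gives the lines required by Definition~\ref{def:spec}, and it
remains to order them.

\medskip\noindent\emph{The order.}
Fix a finite execution, and call a snapshot successful if it is received in it.
The \emph{step of a line} inserted by $r$ is the least $j\geq1$ such that
$p_j=r$ and no successful snapshot of step $j$ was sent before the insertion.
The \emph{parent} of a line is its left neighbor when it was inserted, or a
special element $\bot$ if it had none. We write $P_t$ for the set consisting of
$\bot$ and the lines of step at most $t$, so that $P_t=\{\bot\}$ for $t\leq0$.

By induction on $t$, the insertions seen in the successful snapshot of step $t$
are exactly those of the lines of $P_t$. Hence, if we enumerate lines by step,
and by time of insertion within a step, each line comes after all those that
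its author had seen. We define a total order $\prec$ by starting from $\bot$
and placing each line, in the order of this enumeration, immediately after its
parent. An insertion in a file increasing for $\prec$ then yields an increasing
file.

The \emph{anchor} $\alpha_t(u)$ is the greatest $v\in P_t$ with $v\preceq u$.
By construction,
\begin{equation}
  \label{eq:inherit}
  \text{a line of step greater than $t$ has the same anchor $\alpha_t$ as its
  parent.}
\end{equation}
In particular, $\alpha_t(u)$ is $u$ or one of its ancestors. We set $c_t(u)=0$
if $\alpha_t(u)\in P_{t-1}$. Otherwise $c_t(u)$ is the position, counted from
$1$, of $\alpha_t(u)$ in the successful snapshot of step $t$, provided that it
occurs there. When this snapshot is increasing and the numbers are defined, we
have
\begin{equation}
  \label{eq:lex}
  \alpha_t(u)\preceq\alpha_t(v)
  \quad\Longleftrightarrow\quad
  (\alpha_{t-1}(u),c_t(u))\leq_{\mathrm{lex}}(\alpha_{t-1}(v),c_t(v)).
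\end{equation}

\medskip\noindent\emph{Labels.}
During step $j$, each displayed line carries a \emph{label}
$(\lambda,c_{j-n+1},\ldots,c_j)$. Here $\lambda=(s,d_1,\ldots,d_n)$ consists of
a replica and $n$ integers, and we write
\[
  (s,d_1,\ldots,d_n)\leq(s',d'_1,\ldots,d'_n)
  \qquad\text{when}\qquad d_s\leq d'_s.
\]
Labels are compared lexicographically, two values of $\lambda$ being considered
as equal when each is below the other. The label of $\bot$ has $s=1$ and all
other entries zero. The \emph{key} of a line is the pair $(\lambda,c_{j-n+1})$.
Labels evolve as follows.
\begin{enumerate}
\item An inserted line copies the label of its parent, as well as the numbers
  $e_t$ below, which are zero for $\bot$.
\item When sending a snapshot, $p_j$ first sets $c_j$ to the position in the
  file for each line that it has inserted since its last successful snapshot,
  and to $0$ for the other lines. It recognizes these lines by their ranks,
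  using two counters.
\item When merging a snapshot, the receiver places each new line $v$, with its
  label, before exactly those of its own lines whose label is at least that of
  $v$. The order within each side is preserved.
\item When entering the renaming phase, a replica $s$ gives the number $0$ to
  the key of $\bot$, and the numbers $1,2,\ldots$ to the other keys of its
  lines, in increasing order. Each line records the number $e_s$ of its key. On
  the first message of this phase from a replica $t$, each line $u$ records as
  $e_t$ the greatest number $e_t$ of a line of the message whose key is at most
  that of $u$, or $0$ if there is none.
\item When leaving this phase, $s$ replaces each label by
  $((s,e_1,\ldots,e_n),c_{j-n+2},\ldots,c_j,0)$.
\end{enumerate}

\begin{lemma}
  \label{lem:labels}
  All displayed files are increasing for $\prec$. Moreover, for lines $u$ and
  $v$ displayed by any replicas while they are in step $j$,
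  \begin{enumerate}
  \item[(i)] $\lambda(u)\leq\lambda(v)$ if and only if
    $\alpha_{j-n}(u)\preceq\alpha_{j-n}(v)$, and the same holds with $\bot$ in
    place of $u$ or $v$,
  \item[(ii)] each entry $c_t$ of the label of $u$ equals $c_t(u)$, except
    possibly for $c_j$ at $p_j$ before its successful snapshot.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We proceed by induction on the execution. A line inserted during step $j$ has
  step at least $j$, with equality only at $p_j$ before its successful
  snapshot. Rule 1 thus preserves (i) and (ii) by~\eqref{eq:inherit}. All lines
  of the successful snapshot belong to $P_j$, so rule 2 gives them the right
  entry $c_j$. For such a line $v$ and a line $u\neq v$ of the receiver, we
  have $v\prec u$ if and only if $\alpha_j(v)=v\preceq\alpha_j(u)$. By (i),
  (ii) and~\eqref{eq:lex}, this is the comparison made in rule 3, and the
  merged file is increasing.

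  We are left with renaming. By~\eqref{eq:lex}, keys are compared as the
  anchors $\alpha_{j-n+1}$, and we identify the two. A replica merges no
  snapshot while it is in the renaming phase, so its set of keys other than
  $\bot$ can only shrink. Consider a line with key $x$ and numbers $e_t$ when
  $s$ leaves the phase, and a line with key $x'$ and numbers $e'_t$ when $s'$
  does. We have to show that $x\preceq x'$ if and only if $e_s\leq e'_s$. This
  is clear when $s=s'$, and when $x=\bot$, in which case all the $e_t$ vanish.
  Otherwise $e_s\geq1$, and the key $x$ occurs in every message sent by $s$
  during the phase, in particular in the one used by $s'$. Thus $x\preceq x'$
  implies $e_s\leq e'_s$. Conversely, if $e_s\leq e'_s$, the key numbered
  $e'_s$ by $s$ is at least $x$ and at most $x'$. The comparisons with $\bot$
  are also correct, since $e_s=0$ exactly when $x=\bot$. This proves (i) for
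  step $j+1$.

  Finally, a replica other than $p_{j+1}$ has seen no line of step $j+1$ when
  entering this step. It has seen all the ancestors of its lines, so their
  anchors $\alpha_{j+1}$ lie in $P_j$, and the last entry $0$ in rule 5 is
  correct.
\end{proof}

\begin{theorem}
  \label{thm:global}
  For every fixed $n\geq2$, the optimal overhead of a protocol with global
  progress satisfying the strong specification is $\Theta(\log D)$.
\end{theorem}
\begin{proof}
  The lower bound is Proposition~\ref{prop:log}. The above protocol is correct
  by Lemma~\ref{lem:labels} and Proposition~\ref{prop:history}. A replica
  displaying a file $w$ with $m$ lines has seen at most $m+D$ insertions, which
  bounds its counters and the ranks of its lines. It holds a non-zero entry
  $c_t$ only if it has seen all the lines of the corresponding snapshot. The
  numbers computed in the renaming phase of step $j$ are at most the number of
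  lines of $P_{j-n+1}$, which have by then been seen by everybody. All these
  numbers are thus at most $m+D$, and the state has size
  \[
    O\big(|w|+(m+1)\log(m+D+2)\big).
  \]
  Lines being distinct, we have $|w|=\Omega(m\log(m+1))$. Since
  $m+D+2\leq(m+1)(D+2)$, the overhead is $O(\log(D+2))$.
\end{proof}

This protocol can also be run in the model of~\cite{attiya}, over reliable
causal broadcast: after each operation or reception, a replica performs a send
transition and appends the message to its buffer. All links are then good as
soon as one operation has occurred, and every update is eventually seen
everywhere. Theorem~\ref{thm:attiya} is therefore false without the hypothesis
that the protocol is push-based.

\section{Handling partitions of the network}
\label{sec:partitions}

The previous protocol stops merging as soon as one replica is unreachable. We
now show that this defect is shared by all protocols with a comparable
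overhead.

In a \emph{meeting}, two replicas alternately send a message, which is
immediately received by the other one and lost for everybody else. Given lines
which are displayed by one of them and have not been deleted by anybody, we can
continue the meeting until the other one displays them too. This takes finitely
many events by pairwise progress. The resulting states only depend on these
lines and on the two initial states.

Bits $\beta_1,\ldots,\beta_R$ will be stored in a history by means of a
\emph{track}. It consists of four lines $z^i_1,z^i_2,z^i_3,z^i_4$, in this
order, for each round $1\leq i\leq R$. The lines of round $i+1$ are inserted
between $z^i_1$ and $z^i_2$ if $\beta_i=0$, and between $z^i_3$ and $z^i_4$ if
$\beta_i=1$. After round $R$, the track can be \emph{closed} by inserting
$\ast$ according to the same rule. A \emph{probe} for round $i$ is a line $y$
with $z^i_2\forced y\forced z^i_3$. By transitivity,
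\begin{equation}
  \label{eq:probe}
  \ast\forced y\quad\text{if }\beta_i=0,
  \qquad\qquad
  y\forced\ast\quad\text{if }\beta_i=1.
\end{equation}
With a single track, we recover the argument of~\cite{attiya}.

\begin{proposition}
  A protocol with one-way progress has $H(4R)\geq R$.
\end{proposition}
\begin{proof}
  Replica $1$ builds a track. After each round, it sends messages until replica
  $2$, which remains silent, displays the new lines. It finally closes the
  track and deletes all lines but $\ast$. Suppose that two sequences of bits
  first differ at index $i$. In both executions, we can lose the messages sent
  after round $i$ without affecting replica $1$, and let replica $2$ insert a
  probe for round $i$. Replica $2$ is then in the same state in both cases.
  By~\eqref{eq:probe}, a meeting has different outcomes, so the $2^R$ final
  states of replica $1$ are distinct.
\end{proof}

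With pairwise progress this argument fails, because replica $1$ can learn which
of its files have been received. We prevent it from learning too much by using
many tracks, and by making all communication go through a third replica which
displays few lines.

\begin{theorem}
  \label{thm:pairwise}
  For $n\geq3$, every protocol with pairwise progress satisfying the strong
  specification has $H(D)=\Omega((D/\log D)^{1/3})$.
\end{theorem}
\begin{proof}
  Given an integer $K\geq2$, we set
  \[
    \ell=\lceil4\log K\rceil+15,\qquad R=8K,\qquad M=24K^2\ell,\qquad
    D=1680K^3\ell.
  \]
  Since $H$ is non-decreasing, it is enough to derive a contradiction from
  $H(D)\leq K-1$.

  \smallskip\noindent\emph{The executions.}
  We use three replicas $A$, $B$ and $C$. Consider a matrix
  $\beta\in\{0,1\}^{R\times M}$ and a sequence $S=(S_1,\ldots,S_R)$ of subsets
  of $\{1,\ldots,M\}$ with $K$ elements each. The replica $A$ builds $M$ tracks
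  side by side, one for each column of $\beta$. Round $i$ is as follows, the
  names of lines and the order of updates being fixed in advance.
  \begin{enumerate}
  \item $A$ inserts the $4M$ lines of round $i$.
  \item $A$ meets $C$ until $C$ displays them.
  \item $C$ deletes all its lines, except $z^i_2$ and $z^i_3$ in each track
    $\tau\in S_i$. We write $f_i$ for its state.
  \item $C$ meets $B$ until $B$ displays these $2K$ lines.
  \item For each $\tau\in S_i$, $B$ inserts two probes for $(i,\tau)$ between
    $z^i_2$ and $z^i_3$ in track $\tau$. For each $i'<i$ and $\tau\in S_{i'}$,
    it inserts two new probes for $(i',\tau)$ between the two previous ones.
  \item $C$ deletes all its lines. We write $b_i$ for its state.
  \end{enumerate}
  These insertions are possible. In item 1, $A$ has received nothing since item
  2 of the previous round, so it still displays the lines of that round. In
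  item 5, the previous probes cannot have reached $C$ before item 4, so they
  have not been deleted yet.

  After round $R$, for any chosen $\tau$, the replica $A$ can close the track
  $\tau$ and delete all its lines but $\ast$. We write $a_\tau$ for the
  resulting state. If $A$ then meets $B$ until $B$ displays $\ast$, the last
  probes are still displayed by $B$. By~\eqref{eq:probe} and
  Proposition~\ref{prop:history},
  \begin{equation}
    \label{eq:query}
    \text{$a_\tau$ and the final state of $B$ determine $\beta_{i,\tau}$
    whenever $\tau\in S_i$.}
  \end{equation}

  Apart from $\ast$, we use $4MR+KR(R+1)\leq840K^3\ell\leq2^\ell$ lines, which
  we choose of length $\ell$. Each is deleted at most twice, once by $A$ and
  once by $C$, so there are at most $D$ deletions. By hypothesis, $b_i$ and
  $a_\tau$ thus have length less than $K$, and $f_i$ has length less than
  $2K^2\ell$. They can be encoded with exactly $K$ and $2K^2\ell$ bits
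  respectively.

  No message remains in transit between meetings, which limits the dependencies
  as follows. The state $f_i$ is a function of $S_i$, of the first $i-1$ rows
  of $\beta$, and of $b_1,\ldots,b_{i-1}$. It determines $S_i$ through the file
  that it displays. The state $b_i$ and the state of $B$ after round $i$ are
  functions of $f_1,\ldots,f_i$. Finally, $a_\tau$ is a function of $\tau$,
  $\beta$ and $b=(b_1,\ldots,b_R)$.

  \smallskip\noindent\emph{Choice of the sets.}
  Fix $\beta$. Let $b$ be a most frequent value as $S$ varies, and let
  $\mathcal S$ be the set of sequences producing it, so that
  $|\mathcal S|\geq2^{-KR}\binom MK^R$. We choose $S\in\mathcal S$ backwards.
  Once $S_{i+1},\ldots,S_R$ are chosen, let $\mathcal S_i$ be the set of $i$-th
  terms of the sequences of $\mathcal S$ ending in this way, and let $S_i$ be a
  most frequent one. This choice divides the number of remaining sequences by
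  at most $|\mathcal S_i|$, and a single one remains at the end. Hence
  $|\mathcal S|\leq\prod_i|\mathcal S_i|$. Writing $T_i$ for the union of the
  sets in $\mathcal S_i$, we have
  \[
    |\mathcal S_i|\leq\binom{|T_i|}K\leq\Big(\frac{|T_i|}M\Big)^K\binom MK.
  \]
  It follows that $\prod_i(|T_i|/M)\geq2^{-R}$. The inequality of arithmetic
  and geometric means then gives $\sum_i|T_i|\geq RM/2$.

  \smallskip\noindent\emph{Encoding of the matrix.}
  We encode $\beta$ by the states $b_i$, $f_i$ and $a_\tau$ obtained from
  $(\beta,S)$, for all $i$ and $\tau$. We append the bits $\beta_{i,\tau}$ with
  $\tau\notin T_i$, listed row by row and padded to length $RM/2$. The length
  of this code is
  \[
    RK+2RK^2\ell+MK+\frac{RM}2\leq\frac{RM}8+\frac{RM}8+\frac{RM}2<RM.
  \]
  We obtain a contradiction by showing that it determines $\beta$.

  Suppose that the first $i-1$ rows have been recovered. For any
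  $S'_1,\ldots,S'_i$, consider the sequence
  $S'=(S'_1,\ldots,S'_i,S_{i+1},\ldots,S_R)$. We can simulate the replica $B$
  in the execution $(\beta,S')$ as long as the states of $C$ in item 6 agree
  with $b$. Indeed, the state of $C$ in item 3 of round $j$ can then be
  computed from the known rows when $j\leq i$, and is equal to $f_j$ when
  $j>i$. We can thus decide whether $S'\in\mathcal S$, and if so compute the
  final state of $B$. In particular, we know $T_i$.

  Given $\tau\in T_i$, take such a sequence $S'\in\mathcal S$ with
  $\tau\in S'_i$. The executions $(\beta,S)$ and $(\beta,S')$ produce the same
  $b$, hence the same $a_\tau$, and we obtain $\beta_{i,\tau}$ by simulating
  the meeting of~\eqref{eq:query}. The other entries of row $i$ are read from
  the code.
\end{proof}

For two replicas, pairwise and global progress coincide. By
Theorem~\ref{thm:global}, the hypothesis $n\geq3$ is therefore necessary.

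\section{Concluding remarks and open questions}
\label{sec:concl}

We have seen that a push-based protocol with a fixed number of replicas needs
only a constant number of bits for each deleted line, which is optimal. A
protocol which waits for all replicas can do exponentially better, whereas one
which tolerates partitions cannot.

Some cases are not covered by our results. For pairwise progress, the optimal
overhead lies between $(D/\log D)^{1/3}$ and $D$, up to constants, and we have
not determined it. For push-based protocols, the dependence on $n$ remains to
be found when $n$ is unbounded but below the range of Theorem~\ref{thm:many}.
Finally, the lower bounds of Sections~\ref{sec:global}
and~\ref{sec:partitions} use the loss of messages and the transitivity of
histories. They do not apply to reliable networks, where messages in transit
can serve as storage, nor to the weak specification.

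\begin{thebibliography}{99}
\bibitem{attiya} H.~Attiya, S.~Burckhardt, A.~Gotsman, A.~Morrison, H.~Yang and
  M.~Zawirski. Specification and complexity of collaborative text editing. In
  \emph{PODC}, 2016. Journal version in \emph{Theoret. Comput. Sci.} 855, 2021.
\bibitem{orset} A.~Bieniusa, M.~Zawirski, N.~Pregui\c{c}a, M.~Shapiro,
  C.~Baquero, V.~Balegas and S.~Duarte. An optimized conflict-free replicated
  set. arXiv:1210.3368, 2012.
\bibitem{burckhardt} S.~Burckhardt, A.~Gotsman, H.~Yang and M.~Zawirski.
  Replicated data types: specification, verification, optimality. In
  \emph{POPL}, 2014.
\bibitem{egwalker} J.~Gentle and M.~Kleppmann. Collaborative text editing with
  Eg-walker: better, faster, smaller. arXiv:2409.14252, 2024.
\bibitem{jacobson} G.~Jacobson. Space-efficient static trees and graphs. In
  \emph{FOCS}, 1989.
\bibitem{mnsw} P.~B. Miltersen, N.~Nisan, S.~Safra and A.~Wigderson. On data
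  structures and asymmetric communication complexity. \emph{J. Comput. System
  Sci.} 57, 1998.
\bibitem{patches} S.~Mimram and C.~Di Giusto. A categorical theory of patches.
  \emph{Electron. Notes Theor. Comput. Sci.} 298, 2013.
\bibitem{renaming} M.~Nicolas, G.~Oster and O.~Perrin. Efficient renaming in
  sequence CRDTs. \emph{IEEE Trans. Parallel Distrib. Syst.} 33, 2022.
\bibitem{treedoc} N.~Pregui\c{c}a, J.~M. Marqu\`es, M.~Shapiro and M.~Letia. A
  commutative replicated data type for cooperative editing. In \emph{ICDCS},
  2009.
\bibitem{rga} H.-G. Roh, M.~Jeon, J.-S. Kim and J.~Lee. Replicated abstract
  data types: building blocks for collaborative applications. \emph{J. Parallel
  Distrib. Comput.} 71, 2011.
\bibitem{crdt} M.~Shapiro, N.~Pregui\c{c}a, C.~Baquero and M.~Zawirski.
  Conflict-free replicated data types. In \emph{SSS}, 2011.
\bibitem{fugue} M.~Weidner and M.~Kleppmann. The art of the Fugue: minimizing
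  interleaving in collaborative text editing. arXiv:2305.00583, 2023.
\bibitem{charids} Text editing with character IDs: collaboration made simple.
  arXiv:2612.25200, 2026.
\end{thebibliography}

\appendix
\section{Proof for short messages}
\label{app:short}

Addresses can be long, so we describe them relative to a few named nodes. These
have to be sparse enough for their names to cost a constant number of bits per
node of the tree.

\begin{proof}[Proof of Proposition~\ref{prop:short}]
  Some addresses carry \emph{bookmarks}. Initially, only $\varepsilon$ has one.
  We write $g_i=\lceil\log(i+1)\rceil$. Suppose that a replica $r$, which has
  placed $i-1$ bookmarks so far, creates an address $v$. It looks for a
  bookmark known to it on the prefixes of $v$ obtained by removing at most
  $2g_i$ letters. If there is none, then $v$ has more than $2g_i$ letters, and
  $r$ places a bookmark named $(r,i)$ on the prefix obtained by removing $g_i$
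  letters. In this case, we write $G_{r,i}$ for the set of the $g_i$ prefixes
  of $v$ which are longer than this one.

  The \emph{name} of an address consists of a bookmark on its longest
  bookmarked prefix, followed by the remaining letters. A deletion is
  transmitted as the name of the deleted address. The creation of $v$ is
  transmitted as the name of $v$ without its last letter, computed before the
  insertion, followed by this letter, the line, and the new bookmark if any. A
  message lists the updates made by its sender since its previous message.

  By causal broadcast, the receiver of an update already knows all the
  addresses and bookmarks that its author knew before making it. It can thus
  decode the name, and its tree again records exactly the updates which
  happened before. For the same reason, a replica which knows an address knows
  a bookmark at most $2g_k$ letters above it. Names therefore have
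  $O(\log(k+1))$ bits.

  It remains to bound the space used by bookmarks. For $i<i'$, the sets
  $G_{r,i}$ and $G_{r,i'}$ are disjoint. Otherwise, the bookmark $(r,i)$ would
  lie fewer than $g_i+g_{i'}\leq2g_{i'}$ letters above the address whose
  creation caused $(r,i')$ to be placed, which is excluded. A replica which
  knows $(r,i)$ has $G_{r,i}$ in its tree $T$. The sum of the $g_i$ over the
  bookmarks that it knows is thus at most $n|T|$. Each bookmark is stored at
  its node with $O(g_i)$ bits in a self-delimiting code, which adds $O(|T|)$
  bits to the encoding of Proposition~\ref{prop:tree}. We conclude since
  $|T|\leq|w|+D+1$.
\end{proof}

\end{document}
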